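\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{Perelman's entropy on open manifolds\\ Construction of complete metrics with uniformly positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an open manifold of dimension $n\geqslant 3$ which carries a complete metric with finite $\nu$-entropy also carries a complete metric with uniformly positive scalar curvature. No assumption is made on the curvature or on the geometry at infinity. The result applies in particular to every noncompact singularity model of the Ricci flow.

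More precisely, a complete metric with uniformly positive scalar curvature exists if and only if some complete metric satisfies
\[
\liminf_{\tau\to\infty}\frac{\mu(g,\tau)}{\log\tau}>-\frac{n-1-\sqrt{n-1}}{2}.
\]
We then show that this constant is optimal in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

On a closed manifold, Perelman's $\nu$-functional is finite exactly when his $\lambda$-functional is positive. The closed manifolds carrying a metric of finite entropy are therefore those carrying a metric of positive scalar curvature.

For the Ricci flow, the noncompact case matters at least as much. Singularity models are usually noncompact, and a lower bound on $\nu$ is one of the few properties that all of them share. Ozuch \cite{Oz} determined what such a bound means for cones: an $n$-dimensional cone over a closed link $N$ has finite $\nu$-functional if and only if $\lambda(N)>n-2$. He deduced that an asymptotically conical manifold of finite entropy has $\lambda(N)>n-2$. In particular, its link admits positive scalar curvature.

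A general complete manifold has no link, and there are no variables to separate. We show here that finite entropy nevertheless forces positive scalar curvature at infinity, in the strong sense that the manifold admits a complete metric with $R\geqslant1$. We also find how fast the entropy may decay at large scales before this conclusion is lost.

\subsection{Main definitions}

An \emph{open manifold} is a connected noncompact smooth manifold without boundary. Its dimension is always $n\geqslant3$. We write $R$ for the scalar curvature and $|A|$ for the volume of a set $A$. For $u\in C_c^\infty(M)$ and $\tau>0$, Perelman's functionals \cite{Pe} are
\begin{align*}
\mathcal F(u)&=\int_M\left(4|\nabla u|^2+Ru^2\right)dv,\\
\mathcal W(u,g,\tau)&=\tau\mathcal F(u)-\int_Mu^2\log u^2\,dv-\frac n2\log(4\pi\tau)-n,\\
\mu(g,\tau)&=\inf\Big\{\mathcal W(u,g,\tau)\ :\ u\in C_c^\infty(M),\ \int_Mu^2dv=1\Big\},\qquad
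\nu(g)=\inf_{\tau>0}\mu(g,\tau).
\end{align*}
We will use the constants
\[
c_n=\frac{4(n-1)}{n-2},\qquad 2^*=\frac{2n}{n-2},\qquad q=\frac{2(n-1)}{n-2},\qquad \kappa_n=\frac{n-1-\sqrt{n-1}}2 .
\]
The conformal Laplacian and its quadratic form are
\[
L=-c_n\Delta+R,\qquad Q(u)=\int_M\left(c_n|\nabla u|^2+Ru^2\right)dv .
\]

A \emph{singularity model} is a complete smooth pointed limit of manifolds $(X,\lambda_ig(t_i))$, where $g(t)$ is a Ricci flow on a closed manifold $X$, defined on $[0,T)$ with $T<\infty$, and $\lambda_i\to\infty$.

\subsection{Presentation of the main results}

\subsubsection{Manifolds with finite $\nu$-functional}

\begin{thm}\label{thm:finite}
Let $(M,g)$ be a complete open manifold with $\nu(g)>-\infty$. Then $M$ admits a complete metric with $R\geqslant1$.
\end{thm}

\begin{rem}
The hypothesis gives no sign to the scalar curvature of $g$. For instance, a product $\mathbb H^2\times\mathbb S^{m}$ in which the sphere has scalar curvature $\frac32$ has $R=-\frac12$. It has bounded geometry and $-4\Delta+R\geqslant\frac12$, so its entropy is finite.
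\end{rem}

\subsubsection{Characterization of uniformly positive scalar curvature by the entropy}

Only the large scales play a role in Theorem \ref{thm:finite}, and at those scales the converse holds.

\begin{thm}\label{thm:equiv}
For an open $n$-manifold $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ admits a complete metric with $R\geqslant 1$;
\item[(b)] $M$ admits a complete metric with $\inf_{\tau\geqslant1}\mu(g,\tau)>-\infty$;
\item[(c)] $M$ admits a complete metric with $\displaystyle\liminf_{\tau\to\infty}\frac{\mu(g,\tau)}{\log\tau}>-\kappa_n$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:finite} is a special case of (c)$\Rightarrow$(a). By a theorem of Gromov and Lawson \cite{GL}, $\mathbb R^2\times\mathbb T^{n-2}$ has no complete metric with $R\geqslant1$. The next result therefore shows that $\kappa_n$ cannot be replaced by a larger number.

\begin{thm}\label{thm:sharp}
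For every $\kappa>\kappa_n$, there are a complete metric $g$ on $\mathbb R^2\times\mathbb T^{n-2}$ and a constant $C$ such that $\mu(g,\tau)\geqslant-\kappa\log\tau-C$ for all $\tau\geqslant1$.
\end{thm}

\begin{rem}
The converse concerns large scales only. We do not prove that (a) implies the existence of a complete metric with $\nu>-\infty$.
\end{rem}

\subsubsection{Topology of singularity models}

\begin{cor}\label{cor:top}
Let $(M,g)$ be a noncompact singularity model, or more generally a complete open manifold with $\nu(g)>-\infty$. Then $M$ admits a complete metric with $R\geqslant1$. Moreover:
\begin{itemize}
\item If $n\leqslant7$, then $M$ is exhausted by compact domains whose boundaries admit positive scalar curvature.
\item If $n=3$ and $M$ is orientable, then $M$ is an infinite connected sum of spherical space forms and copies of $\mathbb S^2\times\mathbb S^1$.
\item If $n=4$ and $M$ is the interior of a compact contractible smooth manifold $\bar M$, then $\bar M$ is homeomorphic to the ball. If $\bar M$ is a Mazur manifold, it is diffeomorphic to the ball.
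\end{itemize}
There are also uncountably many exotic $\mathbb R^4$'s on which every complete metric has $\nu=-\infty$.
\end{cor}

\begin{proof}
Perelman's monotonicity formula gives, for fixed $\tau$ and large $i$,
\[
\mu(\lambda_ig(t_i),\tau)\geqslant\mu\big(g(0),t_i+\tau/\lambda_i\big)\geqslant\inf_{0<\sigma\leqslant T+1}\mu(g(0),\sigma)>-\infty .
\]
This bound passes to smooth limits, so singularity models have finite entropy (see \cite{Cho}). Theorem \ref{thm:finite} then gives a complete metric with $R\geqslant1$. The remaining assertions are known for manifolds with such a metric. The first is due to Gromov \cite[\S3.7.2]{Gr}, see also \cite[Proposition 3.1]{CMM}. The second is due to Gromov and to J.~Wang \cite[Theorem 1.1]{Wa}. The four-dimensional ones are \cite[Theorems 1.1--1.3]{CMM}.
\end{proof}

\begin{rem}
Complete shrinking solitons have finite entropy by \cite{LW}. So do the ancient flows with bounded Nash entropy studied in \cite{CMZ}. The first item of the corollary is the general form of the positivity of the link found in \cite{Oz}.
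\end{rem}

\subsubsection{A spectral statement}

We will deduce Theorem \ref{thm:equiv} from the following result. For $0\leqslant a\leqslant4$, let
\[
\theta_a=\Big(1+\sqrt{1-a/c_n}\Big)^{-1}\in[\tfrac12,1).
\]

\begin{thm}\label{thm:spec}
Let $(M,g)$ be a complete open manifold. Let $a\in[0,4]$, $c>0$ and $d>2$, with
\begin{equation}\label{eq:d}
\theta_a\,\frac{d-1}{d-2}<\frac{n-1}{n-2}.
\end{equation}
Assume that for all $u\in C_c^\infty(M)$,
\begin{align}
&\int_M\left(a|\nabla u|^2+Ru^2\right)dv\geqslant0,\tag{H1}\label{H1}\\
&Q(u)\geqslant c\,\big(1+|\supp u|\big)^{-2/d}\int_Mu^2dv.\tag{H2}\label{H2}
\end{align}
Then $M$ admits a complete metric $g'$ with $R_{g'}\geqslant1$ and $\inf_{\tau\geqslant1}\mu(g',\tau)>-\infty$.
\end{thm}

For $a=4$, condition \eqref{eq:d} reads $d>1+\sqrt{n-1}$. For $a=0$, it reads $d>3-\frac2n$. Thus the theorem also covers complete manifolds with $R\geqslant0$ whose Dirichlet eigenvalues satisfy $\lambda_1(\Omega)\geqslant c(1+|\Omega|)^{-2/d}$ for some $d>3-\frac2n$.

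\begin{rem}
The closest earlier results start from a metric of pointwise positive scalar curvature. Z.~Wang and Zhu \cite{WZ1,WZ2} obtain uniform positivity when $r^2R$ stays above a critical constant at infinity, as conjectured by Gromov. Das \cite{Da} and Chen \cite{Ch} obtain it from suitable exhaustions. Proposition \ref{prop:stretch} below is a criterion of this type, with an additional control on the entropy. In another direction, Carron \cite{Ca2} recognizes $\mathbb R^3$ from a Sobolev inequality together with spectral and integral bounds on the Ricci curvature.
\end{rem}

\subsection{Two formulas and the plan of the proof}

If $\hat g=\phi^{\frac4{n-2}}g$, then
\begin{equation}\label{eq:conf}
R_{\hat g}=\phi^{-\frac{n+2}{n-2}}L\phi,\qquad Q_{\hat g}(u)=Q_g(\phi u),\qquad dv_{\hat g}=\phi^{2^*}dv_g,\qquad dA_{\hat g}=\phi^{q}dA_g,
\end{equation}
where $dA$ is the area element of a hypersurface. If $v>0$ is smooth, $b$ is a constant and $u$ is Lipschitz with compact support, an integration by parts gives
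\begin{equation}\label{eq:gs}
\int\left(b|\nabla u|^2+Ru^2\right)=\int\frac{-b\Delta v+Rv}{v}\,u^2+b\int v^2\Big|\nabla\frac uv\Big|^2 .
\end{equation}

In Section \ref{sec:green}, we show that a Green potential of $L$, used as a conformal factor, produces hypersurfaces of arbitrarily small area near infinity. This is where $\kappa_n$ appears. In Section \ref{sec:gauge}, we modify this factor so that it also retains a weak form of the completeness of $g$. In Section \ref{sec:stretch}, we stretch the resulting metric along a smooth graph. No regularity theory for minimal hypersurfaces is needed, and so there is no restriction on the dimension. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

\section{From the entropy to the decay of the Green potential}\label{sec:green}

\subsection{The entropy at large scales}

\begin{lem}\label{lem:FK}
If $g$ satisfies the inequality in Theorem \ref{thm:equiv}(c), then it satisfies \eqref{H1} with $a=4$, and \eqref{H2} with some $d>1+\sqrt{n-1}$.
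\end{lem}

\begin{proof}
Choose $\kappa\in[0,\kappa_n)$ and $\tau_0\geqslant e$ such that $\mu(g,\tau)\geqslant-\kappa\log\tau$ for $\tau\geqslant\tau_0$. Put $d=n-2\kappa>1+\sqrt{n-1}$. Suppose that $\int u^2=1$ and let $V=|\supp u|$. Jensen's inequality gives $-\int u^2\log u^2\leqslant\log V$, so
\[
\tau\mathcal F(u)\geqslant\frac d2\log\tau-\log V\qquad\text{for }\tau\geqslant\tau_0 .
\]
Taking $\tau=\tau_0(1+V)^{2/d}$, we get $Q(u)\geqslant\mathcal F(u)\geqslant\tau_0^{-1}(1+V)^{-2/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}, assuming Theorem \ref{thm:spec}]
A metric with $R\geqslant1$ satisfies \eqref{H1} and \eqref{H2} with $a=4$ and $d=n$, so (a) implies (b). Clearly (b) implies (c). By Lemma \ref{lem:FK}, (c) implies (a).
\end{proof}

\begin{note}
Until the end of Section \ref{sec:gauge}, $(M,g)$ satisfies the hypotheses of Theorem \ref{thm:spec}. By mollification, \eqref{H1} and \eqref{H2} hold for Lipschitz functions with compact support.
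\end{note}

\subsection{Hypersurfaces of small conformal area}

Let $f\geqslant0$ be a nonzero smooth function with compact support. Let $(\Omega_j)$ be an exhaustion of $M$ by connected, relatively compact, smooth open sets containing $\supp f$. By \eqref{H2}, the first Dirichlet eigenvalue of $L$ on $\Omega_j$ is positive, so the maximum principle holds there. The solutions of
\[
LG_j=f\ \text{ in }\Omega_j,\qquad G_j=0\ \text{ on }\partial\Omega_j
\]
are therefore positive and increase with $j$.

\begin{prop}\label{prop:green}
The functions $G_j$ converge in $C^\infty_{loc}$ to a positive solution $G$ of $LG=f$. For every compact set $K$ and every $\epsilon>0$, there is a compact smooth domain $D\supset K$ with
\[
\int_{\partial D}G^{q}\,dA<\epsilon .
\]
\end{prop}

\begin{proof}
Fix $o\in\Omega_1$ and put $\delta_j=1/G_j(o)\leqslant\delta_1$ and $v=v_j=\delta_jG_j$. Then $Lv=\delta_jf$ and $v(o)=1$. By Harnack's inequality, the $v_j$ are locally uniformly bounded. In this proof, the constants $C$ do not depend on $j$.

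\paragraph{1) Energy of the powers of $v$.}
If $\xi$ is locally Lipschitz on $[0,\infty)$ and vanishes near $0$, then \eqref{eq:gs} gives
\begin{equation}\label{eq:xi}
Q(\xi(v))=\delta_j\int f\,\frac{\xi(v)^2}{v}+c_n\int\Big(\xi'(v)-\frac{\xi(v)}v\Big)^2|\nabla v|^2 .
\end{equation}
For $\theta>\frac12$, the integral $I_\theta=\int_{\Omega_j}v^{2\theta-2}|\nabla v|^2$ is finite, because $v$ vanishes exactly to first order on $\partial\Omega_j$ by Hopf's lemma. By \eqref{H1},
\begin{equation}\label{eq:coerc}
Q(u)\geqslant(c_n-a)\int|\nabla u|^2 .
\end{equation}
Apply \eqref{eq:xi} and \eqref{eq:coerc} to $\xi(v)=(v^\theta-\eta)_+$ and let $\eta\to0$. By dominated convergence,
\[
(c_n-a)\theta^2I_\theta\leqslant C+c_n(1-\theta)^2I_\theta,\qquad\text{that is}\qquad\big(c_n(2\theta-1)-a\theta^2\big)I_\theta\leqslant C .
\]
The coefficient is concave in $\theta$ and vanishes at $\theta_a$. It is positive at $\theta=q/2=c_n/4$, since $a\leqslant4$. Hence
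\begin{equation}\label{eq:I}
I_\theta\leqslant C\qquad\text{for each }\theta\in(\theta_a,q/2].
\end{equation}

\paragraph{2) Volume of the superlevel sets.}
This step adapts the usual estimate of a Green function under a Faber--Krahn inequality (see \cite{Ca1}). By \eqref{eq:d}, we can fix $\theta\in(\theta_a,1)$ such that
\begin{equation}\label{eq:gamma}
\theta+\frac\gamma2<q,\qquad\text{where }\gamma=\frac{2\theta d}{d-2}.
\end{equation}
Let $m(t)=|\{v\geqslant t\}|$. Take $\xi$ equal to $0$ on $[0,t/2]$, equal to $t^\theta$ on $[t,\infty)$, and affine in between. By \eqref{eq:xi} and \eqref{eq:I}, $Q(\xi(v))\leqslant C$, independently of $t$. So \eqref{H2} gives
\[
t^{2\theta}m(t)\leqslant C\big(1+m(t/2)\big)^{2/d}.
\]
The number $S=\sup_{0<t\leqslant1}t^\gamma(1+m(t))$ is finite because $\Omega_j$ has finite volume. Since $\gamma-2\theta=2\gamma/d$, it satisfies $S\leqslant1+CS^{2/d}$. As $d>2$, we obtain
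\begin{equation}\label{eq:m}
m(t)\leqslant Ct^{-\gamma}\qquad\text{for }0<t\leqslant1 .
\end{equation}
Now take $\xi(v)=(v^{q/2}-1)_+$. Its energy is bounded by \eqref{eq:xi} and \eqref{eq:I}, and its support has bounded volume by \eqref{eq:m}. So \eqref{H2} gives
\begin{equation}\label{eq:Lq}
\int\big(v^{q/2}-1\big)_+^2\leqslant C .
\end{equation}

\paragraph{3) Convergence.}
Suppose that $\delta_j\to0$. Then $Q(v_j)=\delta_j\int fv_j\to0$. By \eqref{eq:coerc} and elliptic estimates, $v_j\to1$ locally uniformly. By \eqref{eq:m}, $M$ has finite volume. But then \eqref{H2} forces $\int v_j^2\to0$, a contradiction.

So $G_j(o)$ is bounded, and $G_j\to G$ in $C^\infty_{loc}$. Fatou's lemma applied to \eqref{eq:I}, \eqref{eq:m} and \eqref{eq:Lq} gives, for $0<t\leqslant1$,
\begin{equation}\label{eq:G}
\int_MG^{2\theta-2}|\nabla G|^2<\infty,\qquad|\{G>t\}|\leqslant Ct^{-\gamma},\qquad\int_{\{G>t\}}G^q<\infty .
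\end{equation}

\paragraph{4) The hypersurfaces.}
Let $\eta_0:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $g$ is complete, for each $r>0$ there is a smooth compactly supported $\eta_r:M\to[0,1]$, equal to $1$ on $K$, with $|\nabla\eta_r|\leqslant1/r$. Put $\eta=\eta_0(G/t)\,\eta_r$. For small $t$, we have $\eta=1$ on $K$. By \eqref{eq:G} and the Cauchy--Schwarz inequality,
\[
\int_M|\nabla\eta|\,G^q\leqslant Ct^{q-1}\int_{\{t<G<2t\}}|\nabla G|+\frac1r\int_{\{G>t\}}G^q\leqslant Ct^{\,q-\theta-\gamma/2}+\frac1r\int_{\{G>t\}}G^q .
\]
By \eqref{eq:gamma}, this is less than $\epsilon$ if we choose $t$ small and then $r$ large. By the coarea formula and Sard's theorem, some regular value $s\in(0,1)$ of $\eta$ gives a suitable domain $D=\{\eta\geqslant s\}$.
\end{proof}

\section{A conformal metric which is thin and shielded}\label{sec:gauge}

The metric $G^{\frac4{n-2}}g$ has small hypersurfaces near infinity, but it is usually far from complete. We cannot hope to be complete and to have $R>0$ in the conformal class of $g$ in general. We use instead a weaker property, modeled on Gromov's $\mu$-bubbles \cite{Gr} and on the shielding of Lesourd, Unger and Yau \cite{LUY}.

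\begin{defn}
A metric on $M$ is \emph{thin} if every compact set lies in compact smooth domains whose boundaries have arbitrarily small area.

Let $0<\vartheta<1$. A metric with $R>0$ is \emph{$\vartheta$-shielded} if, for every compact set $K$, there are smooth functions $\chi,\beta\geqslant0$ such that
\begin{itemize}
\item $\chi=0$ near $K$, $\beta$ has compact support, and $\chi+\beta>0$ on $M$;
\item the function $k=\chi/\beta$ satisfies $2|\nabla k|\leqslant\vartheta\,(R+k^2)$ on $\{\beta>0\}$.
\end{itemize}
We call $(\chi,\beta)$ a \emph{shield around $K$}. Both properties are invariant under scaling.
\end{defn}

\begin{prop}\label{prop:gauge}
There is a metric conformal to $g$ which has $R>0$, is thin, and is $\frac9{10}$-shielded.
\end{prop}

We will use a smoothed minimum. Fix a smooth concave nondecreasing function $\omega$ on $(0,\infty)$ with $\omega(r)=r$ for $r\leqslant\frac12$ and $\omega(r)=1$ for $r\geqslant\frac32$. For positive functions $u_1,u_2$, put $r=u_2/u_1$ and $u_1\wedge u_2=u_1\,\omega(r)$. Then $u_1\wedge u_2\leqslant\min(u_1,u_2)$, and
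\[
L(u_1\wedge u_2)=(\omega-r\omega')Lu_1+\omega'Lu_2-c_nu_1\omega''|\nabla r|^2 .
\]
In particular, $L(u_1\wedge u_2)\geqslant0$ whenever $Lu_1\geqslant0$ and $Lu_2\geqslant0$.

\subsection{A shielded conformal factor which dominates $G$}

\begin{lem}\label{lem:psi}
There is a smooth function $\psi>0$ such that $\psi/G\to\infty$ at infinity and, with $\rho=\psi^{\frac2{n-2}}$,
\begin{equation}\label{eq:psi}
U:=\frac{L\psi}{\psi}>\frac32\,|\nabla\log\rho|^2 .
\end{equation}
\end{lem}

\begin{proof}
We first construct a smooth $E>0$ with $LE>0$ and $E/G\to\infty$. Such functions are classical in potential theory (see \cite{An}). On $\Omega_j$, the function $G-G_j$ is a positive solution of $Lu=0$, and it equals $G$ on $\partial\Omega_j$. Define
\[
E_j=G\wedge2(G-G_j)\ \text{ on }\Omega_j,\qquad E_j=G\ \text{ outside }\Omega_j .
\]
Since $E_j=G$ near $\partial\Omega_j$, this function is smooth, and $LE_j\geqslant0$. On a given compact set, $E_j=2(G-G_j)$ for large $j$, so $E_j\to0$ in $C^\infty_{loc}$. The sum of a sufficiently sparse subsequence is thus a smooth supersolution whose ratio to $G$ tends to infinity. To make it strict, choose countably many sources $f$ whose positivity sets cover $M$, and add their potentials, given by Proposition \ref{prop:green}, with small positive coefficients. This defines $E$.

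By \eqref{H1}, the operator $-4\Delta+R$ is nonnegative. Hence there is $w>0$ with $-4\Delta w+Rw=0$ \cite[Theorem 1]{FS}. Put $\psi_0=w^{\frac{n-2}{n-1}}$ and $X=\frac2{n-2}\nabla\log\psi_0$. Then
\[
\frac{L\psi_0}{\psi_0}=\frac4{n-1}|\nabla\log w|^2=(n-1)|X|^2 .
\]
The maximum principle on $\Omega_j\setminus\supp f$ gives $G\leqslant C\psi_0$ on $M$. Consequently $\psi=\psi_0^{6/7}E^{1/7}$ satisfies $\psi/G\to\infty$.

Let $Y=\frac2{n-2}\nabla\log(E/\psi_0)$, so that $\nabla\log\rho=X+\frac17Y$. Then
\[
U=\frac67(n-1)|X|^2+\frac17\frac{LE}E+\frac6{49}(n-1)(n-2)|Y|^2>\frac{12}7\Big(|X|^2+\frac17|Y|^2\Big)\geqslant\frac32\Big|X+\frac17Y\Big|^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:shield}
The metric $\rho^2g=\psi^{\frac4{n-2}}g$ is $\frac56$-shielded.
\end{lem}

\begin{proof}
Its scalar curvature is $\rho^{-2}U>0$. Given $K$, choose a smooth $\chi:M\to[0,1]$ which vanishes near $K$ and equals $1$ outside a compact set $K'$. Choose $\lambda>0$ with $2\lambda|\nabla\chi|\leqslant U/100$. Since $g$ is complete, there is a smooth compactly supported $\beta_0:M\to[0,1]$, equal to $1$ near $K'$, with $2|\nabla\beta_0|\leqslant\lambda/100$.

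The function $k_0=\lambda\chi/\beta_0$ satisfies $2|\nabla k_0|\leqslant\frac1{100}(U+k_0^2)$. Put $\beta=\rho\beta_0/\lambda$, so that $k=\chi/\beta=k_0/\rho$. By \eqref{eq:psi},
\[
2\rho^2|\nabla k|_{\rho^2g}\leqslant2|\nabla k_0|+2k_0|\nabla\log\rho|\leqslant\Big(\frac1{100}+\sqrt{\frac23}\Big)(U+k_0^2)\leqslant\frac56\,\rho^2\big(R_{\rho^2g}+k^2\big).\qedhere
\]
\end{proof}

\subsection{Alternating between the two conformal factors}

\begin{proof}[Proof of Proposition \ref{prop:gauge}]
Fix $\delta>0$ with $\frac56(1+2\delta)^{\frac{n+2}{n-2}}\leqslant\frac9{10}$. The conformal factor will be
\[
\phi=G+\sum_{j\geqslant1}\phi_j,\qquad\phi_j=(A_jG)\wedge(b_j\psi),
\]
with positive constants $A_j$ and $b_j$ chosen by induction. At step $j$, put $\bar A_j=1+\sum_{i<j}A_i$ and make the following choices, in this order.
\begin{enumerate}
\item By Proposition \ref{prop:green}, choose a compact smooth domain $D_j$, containing $\Omega_j$ and the previous $D_i$, with $\int_{\partial D_j}\big((\bar A_j+1)G\big)^q\,dA\leqslant1/j$.
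\item Choose $b_j$ so small that $b_j\psi\leqslant2^{-j}G$ on $D_j$, and $b_j\leqslant2^{-j}\delta\,b_i$ for all $i<j$.
\item Choose a compact set $K_j\supset D_j$ outside which $\bar A_jG\leqslant\delta b_j\psi$. By Lemma \ref{lem:shield}, choose a $\frac56$-shield $(\chi_j,\beta_j)$ around $K_j$ for the metric $g_j=(b_j\psi)^{\frac4{n-2}}g$.
\item Choose $A_j$ so large that $A_jG>2b_j\psi$ on $\supp\beta_j$. Then $\phi_j=b_j\psi$ near $\supp\beta_j$, which contains $K_j$.
\end{enumerate}
On any compact set, $\phi_j=b_j\psi$ for large $j$. So $\phi$ is smooth, $L\phi>0$, and $\hat g=\phi^{\frac4{n-2}}g$ has positive scalar curvature.

On $D_j$, we have $\phi\leqslant\bar A_jG+\sum_{l\geqslant j}b_l\psi\leqslant(\bar A_j+1)G$. By \eqref{eq:conf}, the $\hat g$-area of $\partial D_j$ is at most $1/j$. Thus $\hat g$ is thin.

On $\supp\beta_j\setminus K_j$, we have $b_j\psi\leqslant\phi\leqslant(1+2\delta)b_j\psi$ and $L\phi\geqslant b_jL\psi$. Hence, on this set,
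\[
\hat g\geqslant g_j,\qquad R_{\hat g}\geqslant(1+2\delta)^{-\frac{n+2}{n-2}}R_{g_j}.
\]
It follows that $(\chi_j,\beta_j)$ is a $\frac9{10}$-shield around $K_j$ for $\hat g$.
\end{proof}

\section{Constructing complete metrics by stretching along a graph}\label{sec:stretch}

Together with Proposition \ref{prop:gauge}, the following statement proves Theorem \ref{thm:spec}. In this section, $g$ denotes the new metric, which need not be complete.

\begin{prop}\label{prop:stretch}
Let $g$ be a thin and $\frac9{10}$-shielded metric with $R>0$ on an open manifold $M$. Then $M$ admits a complete metric $g'$ such that
\[
R_{g'}\geqslant1\qquad\text{and}\qquad\mu(g',\tau)\geqslant\frac{\tau}{n-1}-C(n)\quad\text{for all }\tau\geqslant1 .
\]
\end{prop}

The proof has three parts.
\begin{itemize}
\item We use the shields to define a prescribed mean curvature equation in $M\times\mathbb R$.
\item We find a proper solution $u$ defined on all of $M$. This is where thinness is used.
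\item We make an explicit conformal change of the metric $g+du^2$ of the graph.
\end{itemize}

\subsection{Graphs of prescribed mean curvature}

Let $h(x,t)$ be a smooth function with $h_t>0$, and let $u$ solve
\begin{equation}\label{eq:pmc}
\dv\frac{\nabla u}{W}=h(x,u),\qquad W=\sqrt{1+|\nabla u|^2}.
\end{equation}
This is a form of the regularized Jang equation, and the identities below are those of Schoen and Yau \cite{SY}. We put tildes on the objects attached to the graph metric $\tilde g=g+du^2$.

Let $\mathbf n$ be the upward unit normal of the graph in $M\times\mathbb R$, let $A$ be its second fundamental form, and let $\Theta=\langle\mathbf n,\partial_t\rangle=1/W$. We have $|\tilde\nabla u|\leqslant1$ and $\tilde\Delta u=h\Theta$. Since $\partial_t$ is parallel, $\tilde\Delta\Theta+(|A|^2+\Ric(\mathbf n,\mathbf n))\Theta=-\langle\tilde\nabla h,\partial_t\rangle$, that is
\begin{equation}\label{eq:jacobi}
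-\frac{\tilde\Delta\Theta}{\Theta}=|A|^2+\Ric(\mathbf n,\mathbf n)+h_t\Big(W-\frac1W\Big)+\Big\langle\frac{\nabla u}W,\nabla_xh\Big\rangle .
\end{equation}
The Gauss equation $\tilde R=R-2\Ric(\mathbf n,\mathbf n)+h^2-|A|^2$ then gives
\begin{equation}\label{eq:SY}
\tilde R-2\frac{\tilde\Delta\Theta}\Theta\geqslant R+h^2-2|\nabla_xh| .
\end{equation}

Formula \eqref{eq:jacobi} also yields a gradient estimate. Let $\eta\geqslant0$ be a smooth function of one variable. At a positive local maximum of $\eta(u)/\Theta$, we have $\tilde\Delta\eta(u)/\eta\leqslant\tilde\Delta\Theta/\Theta$. Hence, at such a point,
\begin{equation}\label{eq:grad}
h_t\,\eta\,(W-1)\leqslant\big(|\Ric|+|\nabla_xh|\big)\eta+|h||\eta'|+|\eta''| .
\end{equation}

We will need two standard facts, which are proved in the appendix.

\begin{lem}\label{lem:exist}
Let $X$ be a closed Riemannian manifold, and let $h$ be smooth on $X\times\mathbb R$, with $h_t>0$ and $h(\cdot,0)<0<h(\cdot,T)$ for some $T>0$. Then \eqref{eq:pmc} has a smooth solution on $X$, and $0<u<T$.
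\end{lem}

\begin{lem}\label{lem:DG}
Let $B$ be a small geodesic ball and $C_0>0$. There is $\epsilon_*>0$ with the following property. If $u$ is smooth, $\dv(\nabla u/W)\geqslant-C_0$ on $B$, and $|\{u>t\}\cap B|\leqslant\epsilon_*$, then $u\leqslant t+1$ on the concentric ball of half the radius.
\end{lem}

\subsection{Choice of the prescribed mean curvature}

We choose by induction shields $(\chi_j,\beta_j)$ and compact smooth domains $B_j$ exhausting $M$. We start from any compact ball $B_0$. The pair $(\chi_j,\beta_j)$ is a shield around $B_{j-1}$, and $B_j$ contains $\supp\beta_j$ in its interior.

Let $r_j>0$ be so small that, for $x\in\partial B_j$, the closed ball $\bar B(x,r_j)$ is a compact normal ball disjoint from $\supp\beta_j$. Let $N_j>0$ be such that, on all these balls,
\begin{equation}\label{eq:N}
\Delta\, d(x,\cdot)^2<2r_jN_j .
\end{equation}
For $s\in\mathbb R$, define
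\[
\ell_j(s)=(N_j+1)e^{j-s},\qquad\sigma_j(x,s)=\frac{\ell_j\chi_j}{\chi_j+\ell_j\beta_j},\qquad\sigma=e^{-s}+\sum_{j\geqslant1}\sigma_j .
\]
Each $\sigma_j$ is smooth and nonincreasing in $s$. It satisfies $0\leqslant\sigma_j\leqslant\ell_j$, vanishes near $B_{j-1}$, and equals $\ell_j$ where $\beta_j=0$. In particular, the sum is locally finite.

Where $\beta_j>0$, we have $\sigma_j=k_j\ell_j/(k_j+\ell_j)$ with $k_j=\chi_j/\beta_j$. Therefore
\[
2|\nabla_x\sigma_j|=\frac{\ell_j^2}{(k_j+\ell_j)^2}\,2|\nabla k_j|\leqslant\frac9{10}(R+\sigma_j^2).
\]
The gradient of $\sigma_j$ vanishes outside $\{\beta_j>0\}\setminus B_{j-1}$, and these sets are disjoint. So $2|\nabla_x\sigma|\leqslant\frac9{10}(R+\sigma^2)$.

By summing a partition of unity with small coefficients, we find a smooth function $p:M\to(0,1)$ with $9p^2+2|\nabla p|\leqslant R/20$. We set
\[
H(x,s)=p(x)-\sigma(x,s).
\]
Since $H^2\geqslant\frac9{10}\sigma^2-9p^2$, we have
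\begin{equation}\label{eq:V}
R+H^2-2|\nabla_xH|\geqslant V:=\frac R{20}>0 .
\end{equation}
Moreover, $H_s\geqslant e^{-s}$, and $H(\cdot,s)\to p$ locally uniformly as $s\to\infty$.

Finally, we slow down the variable $s$. Let $1\geqslant\epsilon_0\geqslant\epsilon_1\geqslant\dots>0$ be a sequence, to be fixed at the end of the proof. Choose a smooth nonincreasing function $\epsilon(s)$ with $|\epsilon'|\leqslant4$, equal to $\epsilon_0$ for $s\leqslant0$ and to $\epsilon_j$ on $[j-\frac12,j]$. Define a diffeomorphism $s(t)$ of $\mathbb R$ by $s'=\epsilon(s)$ and $s(0)=0$. Define $t_j$ by $s(t_j)=j$, and put
\[
h(x,t)=H(x,s(t)).
\]

\begin{note}
From now on, $C_j$ denotes a positive constant which may depend on $j$, $g$ and $H$, but \emph{not on the sequence $(\epsilon_i)$}.
\end{note}

\subsection{An entire proper solution}

\begin{lem}\label{lem:entire}
Equation \eqref{eq:pmc} has a smooth solution $u\geqslant0$ on $M$ such that, for all $j\geqslant1$,
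\begin{align}
&\{u<t_j\}\subset B_j,\label{eq:proper}\\
&W\leqslant C_j/\epsilon_j\quad\text{on the slab }S_j=\big\{j-\tfrac38<s(u)<j-\tfrac18\big\}.\label{eq:W}
\end{align}
\end{lem}

\begin{proof}
\textbf{1) Approximation on closed manifolds.} For each $m$, by doubling a large domain, we find a closed Riemannian manifold $X_m$ which contains isometrically a neighborhood of $B_m$ and of all the balls $\bar B(x,r_j)$ with $x\in\partial B_j$ and $j\leqslant m$. For $j\leqslant m$, extend $\sigma_j$ by $\ell_j$ to $X_m$.

Let $p_m:X_m\to[0,1)$ be smooth and equal to $p$ near $B_m$. Let $\varpi$ be a smooth nondecreasing function which vanishes on $(-\infty,0]$ and tends to $+\infty$. Put
\[
H_m=p_m-e^{-s}-\sum_{j\leqslant m}\sigma_j+\varpi(s-m),\qquad h_m(x,t)=H_m(x,s(t)).
\]
Near $B_m$, we have $h_m\geqslant h$, with equality for $t\leqslant t_m$. Lemma \ref{lem:exist} gives a solution $u_m>0$ on $X_m$ of the equation with right-hand side $h_m$.

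\medskip
\textbf{2) Lower bound.} Let $j\leqslant m$. By construction,
\begin{equation}\label{eq:neg}
h_m(x,t)\leqslant-N_j\qquad\text{if }x\notin\supp\beta_j\text{ and }t\leqslant t_j .
\end{equation}
Take $x\in\partial B_j$, and let $b=\big(r_j^2-d(x,\cdot)^2\big)^{1/2}$ on $\bar B(x,r_j)$. By \eqref{eq:N}, the graph of $b$ has mean curvature $-\Delta\,d(x,\cdot)^2/(2r_j)>-N_j$. Since $b$ has infinite slope at the boundary of the ball, $u_m-b$ attains its minimum at an interior point $z$. There $h_m(z,u_m(z))>-N_j$, so $u_m(z)>t_j$ by \eqref{eq:neg}. As $b$ is largest at $x$, we get $u_m(x)\geqslant u_m(z)>t_j$.

Thus $u_m>t_j$ on $\partial B_j$. At an interior minimum of $u_m$ in $X_m\setminus B_j$, we have $h_m\geqslant0$, and hence $u_m>t_j$ there as well. We conclude that
\begin{equation}\label{eq:properm}
\{u_m\leqslant t_j\}\subset B_j .
\end{equation}

\medskip
\textbf{3) Upper bound.} Let $B\subset M$ be a small ball. For large $m$, we have $h_m(x,u_m)\geqslant H(x,0)\geqslant-C_0$ on $B$. Let $\epsilon_*$ be given by Lemma \ref{lem:DG}. Since $g$ is thin, there is a compact smooth domain $D\supset B$ with
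\[
\operatorname{Area}(\partial D)\leqslant\tfrac12\,\epsilon_*\inf_Bp .
\]
Choose $t_*$ such that $h\geqslant p/2$ on $D\times[t_*,\infty)$. Let $\xi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,t_*]$ and to $1$ on $[t_*+1,\infty)$. When $B_m\supset D$, multiply the equation by $\xi(u_m)$ and integrate by parts on $D$. Since $|\nabla u_m|/W<1$, this gives
\[
\frac12\int_{D\cap\{u_m>t_*+1\}}p\ \leqslant\int_D\xi(u_m)\,h_m\leqslant\operatorname{Area}(\partial D)-\int_D\xi'(u_m)\frac{|\nabla u_m|^2}W\leqslant\operatorname{Area}(\partial D).
\]
So $|\{u_m>t_*+1\}\cap B|\leqslant\epsilon_*$. By Lemma \ref{lem:DG}, the $u_m$ are locally bounded on $M$, uniformly in $m$.

\medskip
\textbf{4) Gradient bound and limit.} Let $m\geqslant j$, and let $\eta\geqslant0$ be smooth and vanish on $[t_j,\infty)$. By \eqref{eq:properm}, a positive maximum of $\eta(u_m)W$ is attained in $B_j$, at a point where $0<s(u_m)<j$. There $|\Ric|+|h|+|\nabla_xh|\leqslant C_j$ and $h_t\geqslant e^{-j}\epsilon_j$. So \eqref{eq:grad} gives
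\[
\eta(u_m)\,W\leqslant C_j\|\eta\|_{C^2}/\epsilon_j\qquad\text{on }X_m .
\]
Take $\eta(t)=\eta_0(s(t)-j)$, where $\eta_0$ is a fixed cutoff equal to $1$ on $(-\infty,-\frac18]$ and to $0$ on $[0,\infty)$. Its $C^2$ norm is bounded by a universal constant. Hence
\[
W\leqslant C_j/\epsilon_j\qquad\text{on }\big\{s(u_m)\leqslant j-\tfrac18\big\}.
\]
Together with step 3, this bounds the $u_m$ in $C^1_{loc}(M)$. The equation is then locally uniformly elliptic, so a subsequence converges in $C^\infty_{loc}(M)$ \cite[Chapters 6 and 13]{GT}. The limit satisfies \eqref{eq:proper} and \eqref{eq:W}.
\end{proof}

\subsection{A Sobolev inequality which does not depend on the stretching}

\begin{lem}\label{lem:sob}
There is a continuous function $y:M\to(0,1]$, independent of $(\epsilon_i)$, such that
\begin{equation}\label{eq:sob}
\big\|y^{1/2}v\big\|_{L^{2^*}(\tilde g)}^2\leqslant Q_{\tilde g}(v)\qquad\text{for all }v\in C_c^\infty(M).
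\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:gs} with $b=2$ and the positive function $\Theta$. By \eqref{eq:SY} and \eqref{eq:V},
\begin{equation}\label{eq:Qt}
Q_{\tilde g}(v)\geqslant\int_M\big((c_n-2)|\tilde\nabla v|^2+Vv^2\big)\,dv_{\tilde g}.
\end{equation}
Let $(\zeta_i)_{i\geqslant1}$ be a locally finite partition of unity with compact supports. Embed a neighborhood of $\supp\zeta_i$ isometrically in some $\mathbb R^N$. Over $\supp\zeta_i$, the mean curvature of the graph in $\mathbb R^{N+1}$ is at most $C_i+\sup_{s\geqslant0}|H(x,s)|$, which is bounded independently of the sequence. Also $|\tilde\nabla\zeta_i|\leqslant|\nabla\zeta_i|$.

The inequality of Michael and Simon \cite{MS} states that $\|v\|_{L^{2^*}}^2\leqslant C(n)\int(|\nabla v|^2+|\vec H|^2v^2)$ for compactly supported functions on an $n$-dimensional Euclidean submanifold. With \eqref{eq:Qt}, it gives $\|\zeta_iv\|^2_{L^{2^*}(\tilde g)}\leqslant C_i\,Q_{\tilde g}(v)$, where we may take $C_i\geqslant1$. By the triangle inequality, $y^{1/2}=\sum_i2^{-i}C_i^{-1/2}\zeta_i$ is suitable.
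\end{proof}

\subsection{The complete metric and its entropy}

\begin{proof}[Proof of Proposition \ref{prop:stretch}]
Put $\Lambda=1+\frac{n(n-1)}2\log\frac1y\geqslant1$. Choose a smooth function $Z$ on $\mathbb R$ such that, for every $j\geqslant1$,
\[
e^{\frac{4Z(s)}{n-2}}\geqslant\max_{B_{j}}\frac{2\Lambda}V\qquad\text{for }s\in[j-1,j].
\]
This function does not depend on $(\epsilon_i)$, and we allow the constants $C_j$ to depend on it. Let $\zeta=Z(s(u))$, $\alpha=2/c_n<\frac12$ and $\varphi=\Theta^\alpha e^{-\zeta}$. We define
\[
g'=\varphi^{\frac4{n-2}}\tilde g=\Theta^{\frac2{n-1}}\,e^{-\frac{4\zeta}{n-2}}\,(g+du^2).
\]
A conformal change of a minimal graph is used in a similar way in \cite{WZh}.

\paragraph{1) Scalar curvature.}
A direct computation, followed by \eqref{eq:SY} and \eqref{eq:V}, gives
\begin{align*}
\frac{\tilde L\varphi}\varphi&=\tilde R-2\frac{\tilde\Delta\Theta}\Theta+2(1-\alpha)|\tilde\nabla\log\Theta|^2+4\langle\tilde\nabla\log\Theta,\tilde\nabla\zeta\rangle+c_n\big(\tilde\Delta\zeta-|\tilde\nabla\zeta|^2\big)\\
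&\geqslant V-(c_n+4)|\tilde\nabla\zeta|^2-c_n|\tilde\Delta\zeta| .
\end{align*}
Here
\[
\tilde\nabla\zeta=Z'\epsilon\,\tilde\nabla u,\qquad\tilde\Delta\zeta=\big(Z''\epsilon^2+Z'\epsilon\epsilon'\big)|\tilde\nabla u|^2+Z'\epsilon\,h\Theta .
\]
By \eqref{eq:proper}, the set $\{j-1\leqslant s(u)<j\}$ lies in $B_j$. On this set, the two error terms are at most $C_j\epsilon_{j-1}$. We require that
\begin{equation}\label{eq:req1}
C_j\epsilon_{j-1}\leqslant\tfrac12\min_{B_j}V\qquad\text{for all }j\geqslant1 .
\end{equation}
Since $\Theta\leqslant1$, formula \eqref{eq:conf} then gives $R_{g'}\geqslant e^{\frac{4\zeta}{n-2}}\,V/2\geqslant\Lambda\geqslant1$.

\paragraph{2) Completeness.}
The function $u$ varies by $1/(4\epsilon_j)$ across the slab $S_j$. By \eqref{eq:W}, a path which crosses $S_j$ has $g'$-length at least
\[
C_j^{-1}\,\epsilon_j^{\frac1{n-1}}\cdot\epsilon_j^{-1}=C_j^{-1}\,\epsilon_j^{-\frac{n-2}{n-1}} .
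\]
Since $n\geqslant3$, this is at least $1$ when $\epsilon_j$ is small. The constants do not depend on the sequence, so we can fix $(\epsilon_j)$ such that this holds for all $j\geqslant1$, together with \eqref{eq:req1}. By \eqref{eq:proper}, $u$ is proper. A divergent path therefore crosses infinitely many disjoint slabs, and $g'$ is complete.

\paragraph{3) Entropy.}
By \eqref{eq:conf}, inequality \eqref{eq:sob} also holds for $g'$. In what follows, all quantities refer to $g'$. Let $v\in C_c^\infty(M)$ with $\int v^2=1$. Jensen's inequality gives
\[
\int v^2\log v^2+\frac n2\int v^2\log y\leqslant\frac n2\log\big\|y^{1/2}v\big\|^2_{L^{2^*}}\leqslant\frac n2\log Q(v).
\]
We also have $\mathcal F(v)=\frac{n-2}{n-1}Q(v)+\frac1{n-1}\int R_{g'}v^2$. For $\tau\geqslant1$, the bound $R_{g'}\geqslant\Lambda$ gives
\[
\frac\tau{n-1}\int R_{g'}v^2\geqslant\frac\tau{n-1}-\frac n2\int v^2\log y .
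\]
Combining these, we find
\[
\mathcal W(v,g',\tau)\geqslant\frac\tau{n-1}+\frac{n-2}{n-1}\,\tau Q(v)-\frac n2\log\big(4\pi\tau Q(v)\big)-n\geqslant\frac\tau{n-1}-C(n).\qedhere
\]
\end{proof}

This completes the proofs of Theorems \ref{thm:spec}, \ref{thm:equiv} and \ref{thm:finite}.

\section{Optimality of the rate $\kappa_n$}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. The examples have a toral end which opens almost as fast as Hardy's inequality allows. Fix $k$ with
\[
\frac1{n-1}<k<\frac1{\sqrt{n-1}},\qquad\text{and put }d=1+(n-1)k\in(2,n).
\]
We will show that $\mu(g,\tau)\geqslant-\frac{n-d}2\log\tau-C$ for $\tau\geqslant1$. This suffices, because $\frac{n-d}2\to\kappa_n$ as $k\to1/\sqrt{n-1}$.

\subsection{The metrics and their $\mathcal F$-functional}

Let $(r,\theta_1)$ be polar coordinates on $\mathbb R^2$, and let $\theta_2,\dots,\theta_{n-1}$ be angles on $\mathbb T^{n-2}$. Let $\lambda(r)\in[0,1]$ be smooth, equal to $0$ for $r\leqslant1$ and to $1$ for $r\geqslant2$. Put
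\[
\alpha(r)=(1-\lambda)(1,0,\dots,0)+\lambda\,(k,\dots,k)\in\mathbb R^{n-1}.
\]
By convexity, $|\alpha|\leqslant1$. For $r\geqslant2$, we have $|\alpha|^2=(n-1)k^2<1$. Consider the complete metric
\[
g=dr^2+\sum_{i=1}^{n-1}\varphi_i(r)^2d\theta_i^2,\qquad\frac{r\varphi_i'}{\varphi_i}=\alpha_i,
\]
where $\varphi_1=r$ and $\varphi_2=\dots=\varphi_{n-1}=1$ for $r\leqslant1$.

With $J=\prod_i\varphi_i$ and $P=J'/J$, we have $R=-2P'-P^2-|\alpha|^2/r^2$. The function $w=\sqrt{r/J}$ equals $1$ for $r\leqslant1$, and satisfies
\[
-4\Delta w+Rw=\frac{1-|\alpha|^2}{r^2}\,w .
\]
By \eqref{eq:gs},
\[
\mathcal F(u)=\int\frac{1-|\alpha|^2}{r^2}\,u^2+4\int w^2\Big|\nabla\frac uw\Big|^2 .
\]
Together with the Poincar\'e inequality on $\{r\leqslant3\}$, this gives $\int(1+r)^{-2}u^2\leqslant C\mathcal F(u)$. Since $|R|\leqslant C(1+r)^{-2}$, we conclude that
\begin{equation}\label{eq:hardy}
\int\Big(|\nabla u|^2+\frac{u^2}{(1+r)^2}\Big)\leqslant C\,\mathcal F(u).
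\end{equation}

\subsection{Lower bound on the $\mu$-functional}

Let $u\in C_c^\infty$ with $\int u^2=1$. Write $u=u_1+u_2$, where $u_1$ vanishes on $\{r<2\}$ and is the average of $u$ over each torus $\{r=\text{const}\}$ for $r\geqslant2$.

For $r\geqslant2$, $J$ is a multiple of $r^{d-1}$. The one-dimensional weighted Sobolev inequality (Bliss's inequality) and \eqref{eq:hardy} give
\[
\|u_1\|^2_{L^{d^*}}\leqslant C\mathcal F(u),\qquad\text{where }d^*=\frac{2d}{d-2}>2^* .
\]
Cut the end into blocks $\{\rho_i\leqslant r\leqslant\rho_{i+1}\}$, with $\rho_0=2$ and $\rho_{i+1}=\rho_i+\rho_i^k$. Up to scaling, they are uniformly bi-Lipschitz to $[0,1]\times\mathbb T^{n-1}$. The Sobolev--Poincar\'e inequality is scale invariant, so $\|u_2\|_{L^{2^*}}\leqslant C\|\nabla u\|_{L^2}$ on each block. Summing over the blocks, and using \eqref{eq:hardy} on $\{r\leqslant2\}$, we obtain
\[
\|u_2\|^2_{L^{2^*}}\leqslant C\mathcal F(u).
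\]

Let $\tau\geqslant1$ and $\ell=\tau^{-d/4}$. At each point, either $|u|\leqslant\ell$, or $|u|\leqslant2|u_2|$, or $\ell<|u|\leqslant2|u_1|$. Hence
\[
\int u^2\Big(\frac{|u|}\ell\Big)^{2^*-2}\leqslant1+C\ell^{2-2^*}\mathcal F(u)^{2^*/2}+C\ell^{2-d^*}\mathcal F(u)^{d^*/2}\leqslant C\big(1+\tau\mathcal F(u)\big)^{d^*/2},
\]
because $\ell^{2-2^*}\leqslant\tau^{2^*/2}$ and $\ell^{2-d^*}=\tau^{d^*/2}$. By Jensen's inequality,
\[
\int u^2\log u^2\leqslant-\frac d2\log\tau+C\log\big(1+\tau\mathcal F(u)\big)+C\leqslant-\frac d2\log\tau+\tau\mathcal F(u)+C .
\]
Thus $\mu(g,\tau)\geqslant-\frac{n-d}2\log\tau-C$, and Theorem \ref{thm:sharp} is proved.\qed

\appendix
\section{Proofs of two lemmas on the mean curvature equation}

\subsection{Existence on a closed manifold}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
We use the continuity method with $h^\lambda=\lambda h+(1-\lambda)t$, for $0\leqslant\lambda\leqslant1$. For $\lambda=0$, the function $u=0$ is a solution. The linearized operator is invertible because $h^\lambda_t>0$.

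Looking at the extrema of a solution gives $0\leqslant u\leqslant T$, with strict inequalities when $\lambda=1$. On $X\times[0,T]$, the derivative $h^\lambda_t$ has a positive lower bound independent of $\lambda$. So \eqref{eq:grad} with $\eta=1$ bounds $|\nabla u|$. Higher estimates follow from \cite[Chapters 6 and 13]{GT}. The set of $\lambda$ for which a solution exists is thus open and closed.
\end{proof}

\subsection{From a small measure to a pointwise bound}

\begin{proof}[Proof of Lemma \ref{lem:DG}]
This is De Giorgi's iteration. Let $r$ be the radius of $B$, and let $B^i$ be the concentric ball of radius $r(1+2^{-i})/2$. Put
\[
l_i=t+1-2^{-i},\qquad m_i=|\{u>l_i\}\cap B^i|,\qquad v=\min\big((u-l_i)_+,\,2^{-i-1}\big).
\]
Let $\zeta$ be a cutoff function supported in $B^i$, equal to $1$ on $B^{i+1}$, with $|\nabla\zeta|\leqslant C2^i$. Test the differential inequality against $\zeta v$, and use $|\nabla u|^2/W\geqslant|\nabla u|-1$. This gives
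\[
\int\zeta|\nabla v|\leqslant m_i+\int v|\nabla\zeta|+C_0\int\zeta v\leqslant Cm_i .
\]
Hence $\int|\nabla(\zeta v)|\leqslant Cm_i$. The $L^1$ Sobolev inequality on $B$ now yields
\[
2^{-i-1}\,m_{i+1}^{\frac{n-1}n}\leqslant Cm_i ,
\]
where $C$ depends only on $B$ and $C_0$. Since $\frac n{n-1}>1$, it follows that $m_i\to0$ as soon as $m_0$ is below some $\epsilon_*(B,C_0)>0$. Then $u\leqslant t+1$ on the ball of radius $r/2$.
\end{proof}

\end{document}
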